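\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Fpp}{\FF_{\fp}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
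\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mot}{\mathsf{M}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{tr.deg}
\numberwithin{equation}{section}

\title[Hyperderivatives of periods and torsion fields]{Hyperderivatives of periods and torsion fields of Anderson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

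\begin{abstract}
For a uniformizable abelian $t$-module $E$, let $d_n$ be the transcendence degree of its quasi-periods, the tractable coordinates of its periods, and their hyperderivatives of order at most $n$. Maurischat and Namoijam showed that $d_n=(n+1)d_0$ if some $\fp$-adic Galois representation of $E$ has open image. We determine $d_n$ without this hypothesis: the $\fp^{n+1}$-torsion field of $E$ has degree $|\fp|^{d_n}$, up to a factor bounded independently of both $\fp$ and $n$. The excluded primes have density zero, and are finite in number if the motive is mixed. It follows that the openness hypothesis is also necessary for the formula $d_n=(n+1)d_0$. The proof goes through a bound, uniform in $\fp$, for the index of the Galois image. It requires no semisimplicity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
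Let $K=\Fq(\theta)$ have characteristic $p$, and let $E$ be a uniformizable abelian Anderson $t$-module over a finite extension $L\subset\mathbb C_\infty$ of $K$, with $t$-motive $\mot$. By a theorem of Papanikolas \cite{Pa}, the number of algebraically independent periods of $\mot$ is the dimension of the motivic Galois group $\Gamma_\mot$. The difficulty is to compute this dimension. For Drinfeld modules, Chang and Papanikolas \cite{CP} did so by means of Pink's theorem \cite{Pi97} on the Galois action on torsion points.

If $L/K$ is separable, the periods can also be hyperdifferentiated with respect to $\theta$. Let $\mathcal G_n$ be the extension of $L$ generated by the quasi-periods, the tractable coordinates of the periods, and their hyperderivatives of order at most $n$. Its transcendence degree was found by Maurischat \cite{Ma22} for the Carlitz module $C$, and by Namoijam \cite{Na} for all Drinfeld modules. In general it is governed by Maurischat's prolongation $\rho_n\mot$ \cite{Ma18}: by \cite{Pa} and \cite{NP} (see \cite[Theorems 4.4 and 4.6]{MN}),
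\[ \trdeg(\mathcal G_n:L)=d_n,\qquad\text{where}\quad d_n:=\dim\Gamma_{\rho_n\mot}. \]
The number $d_n$ is defined for inseparable $L/K$ as well.

Put $\bA=\Fq[t]$ and $\bK=\Fq(t)$. For a non-zero prime $\fp$ of $\bA$, let $\varrho_\fp$ be the $\fp$-adic representation of $\Gal_L=\Gal(L^\sep/L)$ attached to $E$. Our starting point is the following result, in which $\mathrm P_n$ denotes the $n$-th prolongation (jet group) of a group scheme.

\begin{Theorem}[Maurischat--Namoijam {\cite[Theorems 5.5 and 5.7]{MN}}]\label{T:MN}
If the image of $\varrho_\fp$ is open in $\Gamma_\mot(\bK_\fp)$ for some $\fp$, then $\Gamma_{\rho_n\mot}=\mathrm P_n(\Gamma_\mot)$, and hence $d_n=(n+1)d_0$, for all $n\ge0$.
\end{Theorem}

Hypothesis and conclusion both fail for modules as simple as $C^{\otimes p}$. For tensor powers of rank one Drinfeld modules, Gezmi\c{s}, Huang and Tsui \cite{GHT} recently showed that openness is equivalent to the algebraic independence of the coordinates of a period. One is led to ask what the Galois representations say about $d_n$ when their images are not open, and whether Theorem \ref{T:MN} has a converse. We answer both questions for arbitrary $E$.

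\subsection{Transcendence degrees and torsion fields}
Write $\Fpp=\bA/\fp$ and $|\fp|=\#\Fpp$. A set of primes is \emph{sparse} if it has $O(q^{d/2}/d)$ elements of degree $d$. We call $E$ \emph{mixed} if, over a finite extension of $L$, its motive is a successive extension of pure motives, with the weights in any order. Drinfeld modules are mixed, and the property is preserved by tensor products, extensions and prolongations.

\begin{maintheorem}[see Theorem \ref{T:degrees}]\label{A}
Let $E$ be any uniformizable abelian $t$-module over $L$. There are a constant $c\ge1$ and a sparse set $\cS$ of primes, finite if $E$ is mixed, such that
\[ c^{-1}\,|\fp|^{d_n}\ \le\ [L(E[\fp^{n+1}]):L]\ \le\ c\,|\fp|^{d_n}\qquad\text{for all $\fp\notin\cS$ and all $n\ge0$.} \]
\end{maintheorem}

Thus a single prime $\fp\notin\cS$ with $|\fp|>c^2$ determines all the transcendence degrees exactly: $d_n$ is the integer nearest to $\log_{|\fp|}[L(E[\fp^{n+1}]):L]$. The bound on the size of $\cS$ cannot be improved in general (Example \ref{E:sparse}). Theorem \ref{A} contains a strong converse to Theorem \ref{T:MN}.

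\begin{maintheorem}[see Corollary \ref{C:converse}]\label{B}
One has $d_n=(n+1)d_0$ for all $n$ if and only if the image of $\varrho_\fp$ is open in $\Gamma_\mot(\bK_\fp)$ for some $\fp$. In that case its index in $\Gamma_\mot(\bA_\fp)$ is bounded as $\fp$ varies outside a sparse set, which is finite if $E$ is mixed.
\end{maintheorem}

\subsection{Bounds for Galois images}
To find a group in which the Galois image is always large, we restrict coefficients. Let $\bA_e=\Fq[t^{p^e}]$, with fraction field $\bK_e$, and identify its primes with those of $\bA$. Let $E^{[e]}$ be $E$ regarded as an $\bA_e$-module, and $\Gamma^{[e]}$ its motivic Galois group, a group over $\bK_e$.

\begin{maintheorem}[see Theorems \ref{T:uniform} and \ref{T:degrees}]\label{C}
There is an $e\ge0$ such that, for suitable $c$ and $\cS$ as in Theorem \ref{A}, the image of $\varrho_\fp$ has index at most $c$ in $\Gamma^{[e]}(\bA_{e,\fp})$ for all $\fp\notin\cS$.

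If $E$ is mixed, the image of $(\varrho_\fp)_\fp$ contains a product $\prod_{\fp\notin\cS}\Lambda_\fp$ of subgroups of index at most $c$. For $\fa=\fp_1^{n_1+1}\cdots\fp_s^{n_s+1}$ with distinct $\fp_i\notin\cS$ one then has
\[ c^{-s}\prod_i|\fp_i|^{d_{n_i}}\ \le\ [L(E[\fa]):L]\ \le\ c^{s}\prod_i|\fp_i|^{d_{n_i}}. \]
\end{maintheorem}

Adelic open image theorems are known for Drinfeld modules (Pink--R\"utsche \cite{PR}), for their Kummer theory (Pink \cite{Pi16}), and for products of two Drinfeld modules (Duan--Fang \cite{DF}). In those cases they are more precise than Theorem \ref{C}. For general $E$, Stalder \cite{St} proved that the image of $\varrho_\fp$ is Zariski dense in $\Gamma_\mot$, and we use his theorem. Density says little about size in characteristic $p$, as the subgroup $(1+t)^{\mathbb Z_p}$ of $\Fq[\![t]\!]^\times$ shows. Note also that $\Gamma_{\rho_n\mot}\to\Gamma_\mot$ has unipotent kernel, so unipotent radicals cannot be avoided even for simple $\mot$.

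\begin{Remark}
Our proof does not make $c$, $e$ or $\cS$ effective, and we assert nothing about the primes in $\cS$.
\end{Remark}

\subsection{Outline of the paper}
Sections \ref{S:towers} and \ref{S:large} are group theory. The first gives a criterion for a sequence of groups such as $(\Gamma^{[e]})_e$ to stabilize under Weil restriction. The second gives criteria for subgroups of $G(\Fpp)$, and then of $G(\bA_\fp)$, to have bounded index. In Section \ref{S:motives} we turn to $t$-modules. We prove Zariski density modulo large primes and analyse the abelian and adjoint quotients of $\Gamma_\mot$. The main theorems are deduced in Section \ref{S:main}, and Section \ref{S:examples} gives examples on their sharpness.

Algebraic groups are affine, $G^\ab$ is the largest commutative quotient of $G$, and ``almost all'' means all but finitely many.

\section{Towers of algebraic groups}\label{S:towers}

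\subsection{Constructible sets}
Let $k$ be a non-principal ultrapower of $\bK^\sep$, and put $k_e=k^{p^e}$. Then $k$ is separably closed with $p$-basis $t$, and $k=\bK\otimes_{\bK_e}k_e$. For an affine variety $X$ over $k_e$ or $\bK_e$, and $e'\ge e$, let $\rR_{e'}X$ be its Weil restriction to $k_{e'}$ or $\bK_{e'}$. The identification $X(k_e)=\rR_{e'}X(k_{e'})$ gives this set a Zariski topology \emph{at level $e'$}. We call a subset \emph{constructible} if it is Zariski constructible at some level. We use three facts.
\begin{enumerate}
\item[(C1)] Morphisms map constructible sets to constructible sets. This is quantifier elimination for separably closed fields with a $p$-basis \cite{De}.
\item[(C2)] A decreasing sequence of non-empty constructible sets has non-empty intersection, since $k$ is an ultrapower.
\item[(C3)] A constructible subgroup is closed at all large levels, since it contains a dense open subset of its closure.
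\end{enumerate}

\subsection{Bounded generation}
A subset $Y$ of a group \emph{generates boundedly} if $\langle Y\rangle=(Y\cup Y^{-1}\cup\{1\})^m$ for some $m$. If $Y$ is constructible, so then is $\langle Y\rangle$. Schreier's lemma says that for $1\in Y=Y^{-1}$ and any subgroup $B$,
\begin{equation}\label{E:Schreier}
\langle Y\rangle\subseteq Y^mB\quad\Longrightarrow\quad\langle Y\rangle\cap B=\langle Y^{2m+1}\cap B\rangle .
\end{equation}

\begin{Lemma}\label{L:unipotent}
If the identity component of $G$ is unipotent, every constructible subset $Y$ of $G(k)$ generates boundedly.
\end{Lemma}

\begin{proof}
Embed the identity component in a unitriangular group. Applying \eqref{E:Schreier} first to this component and then along a central series, we reduce to $G=\mathbb G_a^N$. Passing to a higher level and renaming $k_e$ as $k$, we may assume that $Y$ is a finite union of sets $X(k)$ with $X$ smooth, connected and affine. As $G$ is commutative of exponent $p$, it suffices to treat a single $X$ containing $0$.

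Choose a normal projective compactification of $X$. Let $V$ be the finite-dimensional space of regular functions on $X$ that vanish at $0$ and have poles of order at most $a$ along the boundary divisors. If $u\in V$ and $du=0$, then $u=\sum_{i<p}t^iu_i^p$ with $u_i\in k(X)$. We claim that $u_i\in V$, provided $a$ is large. The function $u^{1/p}=\sum t^{i/p}u_i$ is regular on the normal variety $X\otimes k^{1/p}$, so the $u_i$ are regular on $X$, and they vanish at $0$. Let $v$ be the valuation of a boundary divisor, with uniformizer $\pi$. The integral closure of $\cO_v$ in $k^{1/p}\otimes k(X)$ is finite over $\cO_v$, so it lies in $\pi^{-b}\bigoplus t^{i/p}\cO_v$ for some $b$ independent of $a$. Hence $v(u_i)\ge-\lceil a/p\rceil-b\ge-a$ for large $a$, as claimed.

Take $a$ so large that $V$ also contains the coordinate functions. Let $h\colon X\to V^*$ be evaluation, and $H\subseteq V^*$ the smooth connected group generated by $h(X)$. If $u\in V$ annihilates the images of all tangent spaces of $X$, then $du=0$. The additive polynomial $u-\sum t^iu_i^p$ on $V^*$ then vanishes on $h(X)$, hence on $H$, so $u$ annihilates $\Lie H$. These images therefore span $\Lie H$, and the sum map $X^m\to H$ is smooth at some point for some $m$. Its image on $k$-points contains a dense open subset of $H(k)$, so $H(k)$ is the sum of $2m$ copies of $h(X(k))$. Now project linearly to $\mathbb G_a^N$.
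\end{proof}

Let $G$ be smooth and connected over $k$, with a maximal torus $T$ and Cartan subgroup $Z=Z_G(T)$. Put $w(G)=\dim G-\dim Z$. Choose a cocharacter $\lambda$ of $T$ with centralizer $Z$, and let $U^\pm=U_G(\pm\lambda)$ be the corresponding smooth connected unipotent subgroups \cite[\S2.1]{CGP}. They are normalized by $Z$, their formation commutes with Weil restriction, and $U^-\times Z\times U^+\to G$ is an open immersion. Hence
\begin{equation}\label{E:cell}
G(k)=U^-(k)\,U^+(k)\,U^-(k)\,U^+(k)\,Z(k).
\end{equation}
So $G(k)^+:=\langle U^+(k),U^-(k)\rangle$ is normal in $G(k)$, with nilpotent quotient.

\begin{Proposition}\label{P:bounded}
The set $U^+(k)\cup U^-(k)$ and the set of commutators of $G(k)$ both generate boundedly.
\end{Proposition}

\begin{proof}
Let $Y$ be the first set, or the set of products of two commutators, and let $D=[G,G]$. For general $z\in T(k)$ the map $u\mapsto[z,u]$ is \'etale on $U^\pm$. So in both cases $U^\pm(k)\subseteq Y\subseteq D(k)$. Moreover $Y$ is symmetric and stable under conjugation by $T(k)$. By \eqref{E:cell} and \eqref{E:Schreier}, $\langle Y\rangle=Y^4\langle Y'\rangle$ with $Y'=Y^9\cap Z(k)$.

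By \eqref{E:cell}, each element of the Weyl group has a representative $n\in Y^4$, and then $[z,n]\in Y^8$ for all $z\in T(k)$. The images of the homomorphisms $z\mapsto[z,n]$ generate a maximal torus $T'$ of $D$. Hence some $Y^m$ contains all $p^e$-th powers in $T'(k)$, for some $e$. These are the $k_e$-points of the maximal torus $T'_e$ of $\rR_eT'$. Let $B$ be the closure of $(Z\cap D)(k)$ at level $e$. Then $T_e'$ is a central maximal torus of $B$, so Lemma \ref{L:unipotent} applies to the image of $Y'$ in $B/T'_e$. Thus $\langle Y'\rangle$ lies in a power of $Y$.
\end{proof}

\subsection{Stabilization}
A \emph{tower} is a sequence of smooth connected groups $G_e\subseteq\rR_e\GL_r$ over $k_e$ such that the groups $\Delta_e=G_e(k_e)$ decrease and $\Delta_{e'}$ is dense in $G_e$ for all $e'\ge e$. By (C2), $\Delta=\bigcap\Delta_e$ is dense in every $G_e$.

\begin{Theorem}\label{T:tower}
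Suppose that
\begin{enumerate}[(a)]
\item $w(G_e)/p^e$ is constant for large $e$, and
\item for every $e$, the image of $\Delta$ in $G_e^\ab(k_e)$ is constructible.
\end{enumerate}
Then $\Delta=\Delta_e$ for large $e$. Equivalently, $G_{e'}=\rR_{e'}G_e$ for $e'\ge e\gg0$.
\end{Theorem}

\begin{proof}
By (C3) it suffices to show that $\Delta$ is constructible.

We first show that $\psi(\Delta)$ is constructible whenever $\psi\colon G_e\to P$ is a surjection onto a nilpotent group. We use induction on the class, starting from (b). Let $W$ be the last non-trivial term of the lower central series of $P$. By induction $\psi(\Delta)W(k_e)$ is constructible. It has the same set of commutators as $\psi(\Delta)$, and this set lies in the unipotent group $[P,P]$. By Lemma \ref{L:unipotent}, the commutator subgroup of $\psi(\Delta)$ equals $H(k_{e'})$, where $H$ is its closure at some level $e'$. If $P'$ is the image of $G_{e'}$ in $\rR_{e'}P$, then $H$ is normal in $P'$ with commutative quotient. By (b), the image of $\Delta$ in $P'/H$ is constructible, and $\psi(\Delta)$ is its full preimage.

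After renumbering we may assume $w(G_e)=p^ew(G)=w(\rR_eG)$ for all $e$, where $G=G_0$. The groups $G_e\subseteq\rR_eG$ both have the same rank as $G$. So they share a maximal torus, and their Lie algebras have the same non-zero weight spaces. Their subgroups $U^\pm$ therefore agree. As $G(k)^+$ is normal and maximal tori are conjugate under $G(k)$, we get $G(k)^+\subseteq\Delta_e$ for all $e$. By Proposition \ref{P:bounded}, $G(k)^+=H(k_e)$, where $H$ is its closure at a large level $e$. Then $G_e/H$ is nilpotent, and $\Delta$ is the preimage of its constructible image there.
\end{proof}

\section{Subgroups of bounded index}\label{S:large}

For $G\subseteq\GL_{r,\bK}$ we use the Zariski closure in $\GL_{r,\bA}$ to define $G(\bA_\fp)$, $G(\Fpp)$ and the congruence subgroups $G(\fp^n)$. Smoothness, connectedness, and any given morphism or exact sequence extend to these models at almost all $\fp$.

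To prove that a quantity is bounded for almost all $\fp$, it suffices to bound it along every non-principal ultrafilter on the set of primes. Fix such an ultrafilter, and let $\kappa$ be the ultraproduct of the $\Fpp$. It is a perfect field containing $\bK$.

\subsection{Subgroups modulo $\fp$}
In this subsection all estimates are along the ultrafilter. A variety $X$ over $\kappa$ is represented by varieties of bounded complexity over the $\Fpp$. If $X(\kappa)\neq\emptyset$, the components of the closure of $X(\kappa)$ are geometrically irreducible, so the Lang--Weil estimate gives
\begin{equation}\label{E:LW}
\#X(\Fpp)\sim a|\fp|^{\delta}\qquad\text{with \emph{integers} } a\ge1,\ \delta\ge0.
\end{equation}
If $X\to Y$ is dominant and $X$ is geometrically irreducible, counting fibres shows that the image of $X(\Fpp)$ has $\gg|\fp|^{\dim Y}$ elements.

Let $G$ be smooth and connected over $\kappa$. A family of subgroups $\Lambda_\fp\subseteq G(\Fpp)$ is \emph{dense} if its ultraproduct is Zariski dense in $G$, and \emph{large} if its index is bounded. Large families are dense, and their images under surjective homomorphisms are large.

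The next lemma combines Frobenius' formula with Lang--Weil, a device used for instance in \cite{LS}.

\begin{Lemma}\label{L:commutator}
If $(\Lambda_\fp)$ is large, then $[\Lambda_\fp,\Lambda_\fp]=[G(\Fpp),G(\Fpp)]$ along the ultrafilter.
\end{Lemma}

\begin{proof}
Let $\zeta_m=\sum_\chi\chi(1)^{-2m}$, summed over the irreducible complex characters of $G(\Fpp)$. The equation $[x_0,y_0]\cdots[x_m,y_m]=1$ has $\#G(\Fpp)^{2m+1}\zeta_m$ solutions, and $\#G(\Fpp)\sim|\fp|^{\dim G}$. By \eqref{E:LW}, $\zeta_m\sim a_m|\fp|^{\delta_m}$ with integers $a_m\ge1$ and $\delta_m$. Since $\zeta_m\ge\zeta_{m+1}\ge1$, the pairs $(\delta_m,a_m)$ are eventually constant. Fix $m$ with $\zeta_m\sim\zeta_{m+1}$. The non-linear characters contribute at most $\frac43(\zeta_m-\zeta_{m+1})$ to $\zeta_m$. So they contribute $o(\ell)$, where $\ell$ is the number of linear characters.

Any $\chi$ has at least $\ell/\chi(1)^2$ distinct twists by linear characters, because the linear characters fixing $\chi$ occur in $\chi\bar\chi$. Hence there is no non-linear $\chi$ of bounded degree. Let $\Lambda'_\fp$ be the normal core of $\Lambda_\fp$. The group $G(\Fpp)/[\Lambda'_\fp,\Lambda'_\fp]$ has an abelian subgroup of bounded index. Its character degrees are therefore bounded, so it is abelian.
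\end{proof}

Let $G^\ad$ be the adjoint group of the quotient of $G$ by its radical. The use of subvarieties to generate large subgroups, as in the next proof, is familiar from \cite{HP}.

\begin{Proposition}\label{P:large}
A dense family $(\Lambda_\fp)$ whose images in $G^\ad$ and $G^\ab$ are large is large.
\end{Proposition}

\begin{proof}
Let $U$ be the unipotent radical and $R=G/U$. By Lemma \ref{L:commutator}, the image of $[\Lambda_\fp,\Lambda_\fp]$ in $G^\ad\times R^\ab$ is large in $G^\ad\times1$. So the image of $\Lambda_\fp$ is large in $G^\ad\times R^\ab$, and hence in the isogenous group $R$. Let $T$ be a maximal torus of $G$. For some fixed $N$, the group $\Lambda_\fp U(\Fpp)$ contains the group $T(\Fpp)^N$ of $N$-th powers, whose order is prime to $p$. By Schur--Zassenhaus we may conjugate $T$ so that $T(\Fpp)^N\subseteq\Lambda_\fp$.

The conjugates of $T$ under the ultraproduct $\Lambda$ of the $\Lambda_\fp$ generate a connected subgroup $H$. It is normal by density, and $G/H$ is unipotent. A product of finitely many such conjugates dominates $H$, also after taking $N$-th powers in each factor. So $\Lambda_\fp\cap H(\Fpp)$ is large in $H$.

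We may thus assume that $G$ is unipotent and non-commutative. Let $W'\supset W$ be the last two non-trivial terms of its lower central series. By induction $\Lambda_\fp W(\Fpp)$ is large. For $\lambda\in\Lambda$, the homomorphism $[\lambda,\cdot]\colon W'\to W$ maps the large family $\Lambda_\fp W(\Fpp)\cap W'(\Fpp)$ into $\Lambda_\fp$. By density, a finite product of these homomorphisms is surjective. So $\Lambda_\fp\cap W(\Fpp)$ is large in $W$, and $\Lambda_\fp$ is large.
\end{proof}

\subsection{Congruence subgroups}
We need a uniform form of Hensel's lemma for maps that may be inseparable. The use of coordinates relative to a $p$-basis for this purpose is as in Anscombe \cite{Ans}.

\begin{Lemma}\label{L:Hensel}
Let $X,Y$ be smooth connected groups over $\bK$, and $f\colon X\to Y$ a morphism of varieties with $f(X(k))=Y(k)$. For each $m\geq 1$ there is an $n$ such that $f(X(\fp^m))$ contains a coset of $Y(\fp^n)$ for almost all $\fp$.
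\end{Lemma}

\begin{proof}
Write $\bA_\fp=\Fpp[\![\varpi]\!]$, and let $\cO$ be the ultraproduct of these rings. It is a henselian valuation ring containing $\bK$, it has $p$-basis $t$, and $\cO/\bigcap\varpi^n\cO=\kappa[\![\varpi]\!]$. For a tuple $x=\sum_{i<p^e}t^ix_i^{p^e}$ put $x^{[e]}=(x_i)_i$. This identifies the points of $X$ with those of a smooth geometrically connected $\bK$-variety $X^{[e]}$, namely $\rR_eX$ transported along the Frobenius isomorphism $\bK\cong\bK_e$. By hypothesis, the induced maps $X^{[e]}\to Y^{[e]}$ are dominant.

There are countably many non-zero regular functions on the varieties $X^{[e]}$, and each has a nowhere dense zero set in $X(\kappa[\![\varpi]\!])$. By Baire's theorem, some point congruent to $1$ modulo $\varpi^m$ avoids all these sets. Lift it to $x\in X(\cO)$, using smoothness and the countable saturation of $\cO$, and let $y=f(x)$. Then $x^{[e]}$ and $y^{[e]}$ are generic points over $\bK$, and all non-zero elements of $\bK(x^{[e]})$ have valuation in $\mathbb Z$.

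The field $\bigcup_e\bK(y^{[e]})$ has $p$-basis $t$, so $\operatorname{Frac}\cO$ is separable over it. Hence $\bK(x,y^{[e]})/\bK(y^{[e]})$ is separable for some $e$. The locus $X'\subseteq X\times Y^{[e]}$ of $(x,y^{[e]})$ is therefore smooth over $Y^{[e]}$ at this point. So, where a suitable function $g$ is non-zero, $X'$ is defined over $Y^{[e]}$ by equations with a non-vanishing maximal Jacobian minor in the coordinates of $X$. At our point, $g$ and this minor have valuation in $\mathbb Z$. By Hensel's lemma there is an integer $n$ such that for each $y'\in Y(\cO)$ with $y'\equiv y\bmod\varpi^n$ there is a point $(x',y'^{[e]})\in X'(\cO)$ with $x'\equiv x\bmod\varpi^m$. The identity $f(x')=y'$ holds on $X'$, because it holds at the generic point.
\end{proof}

\begin{Theorem}\label{T:lifting}
Let $G$ be smooth and connected over $\bK$, with derived group $D$ satisfying $D(k)=[G(k),G(k)]$. Let $\Lambda_\fp\subseteq G(\bA_\fp)$ be closed subgroups, for $\fp$ in a set $\mathcal P$ of primes. Suppose that
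\begin{enumerate}[(a)]
\item for each $e$, the index of $\Lambda_\fp G(\fp^{p^e})$ in $G(\bA_\fp)$ is bounded on $\mathcal P$;
\item for each $m\geq 1$ there is an $n$ such that the image of $\Lambda_\fp\cap G(\fp^m)$ in $G^\ab$ contains $G^\ab(\fp^n)$ for almost all $\fp\in\mathcal P$.
\end{enumerate}
Then the index of $\Lambda_\fp$ in $G(\bA_\fp)$ is bounded for almost all $\fp\in\mathcal P$.
\end{Theorem}

\begin{proof}
By Proposition \ref{P:bounded}, some product of commutators $G^{2j}\to D$ is surjective on $k$-points. By Lemma \ref{L:Hensel} and (b), we can choose $1=n_0<n_1<\dots<n_4$ such that for $0\le i\le3$ and almost all $\fp\in\mathcal P$,
\begin{equation}\label{E:ladder}
D(\fp^{n_{i+1}})\subseteq[G(\fp^{n_i}),G(\fp^{n_i})],\qquad
G(\fp^{n_{i+1}})\subseteq\bigl(\Lambda_\fp\cap G(\fp^{n_i})\bigr)D(\fp^{n_i}).
\end{equation}
Take $p^e\ge n_4$. For almost all $\fp$ we have $G(\bA/\fp^{p^e})=\rR_eG(\Fpp)$. By (a) and Lemma \ref{L:commutator}, the group $\Lambda_\fp G(\fp^{n_4})$ contains all commutators of $G(\bA_\fp)$, for almost all $\fp\in\mathcal P$. By \eqref{E:ladder} it contains $D(\fp^{n_1})$, and then also $P:=G(\fp^{n_2})$. Using \eqref{E:ladder} twice more,
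\[ P=(\Lambda_\fp\cap P)\,G(\fp^{n_4})=(\Lambda_\fp\cap P)\,D(\fp^{n_3})=(\Lambda_\fp\cap P)\,[P,P]. \]
As $P$ is a pro-$p$ group, the Frattini argument gives $P\subseteq\Lambda_\fp$. Now apply (a).
\end{proof}

\section{Anderson \texorpdfstring{$t$}{t}-modules and Galois representations}\label{S:motives}

\subsection{Notation and known results}
From now on $E$ is a uniformizable abelian $t$-module of rank $r$ over a finite, possibly inseparable, extension $L$ of $K$. Let $X/\Fq$ be the smooth projective curve with function field $L$. For a finite place $x$ of $L$, let $\fl_x$ be the prime of $\bA$ below it via $t\mapsto\theta$. For the following facts see \cite{An,HJ,St}.

Up to isogeny, $\mot$ generates a Tannakian category $\cT$ over $\bK$. Its objects $N$ are finite free $L[t]$-modules on which the linearization of $\tau$ is bijective after inverting $t-\theta$. The subobjects of $N$ correspond to the $\tau$-stable subspaces of $N\otimes L(t)$. The lattices $\rH(N)=(N\otimes\mathbb C_\infty\langle t\rangle)^\tau$ give a fibre functor, with group $\Gamma=\Gamma_\mot\subseteq\GL_{r,\bK}$. There are compatible isomorphisms
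\begin{equation}\label{E:comparison}
\rH(N)/\fp^n\otimes_{\Fq}L^\sep\cong N/\fp^n\otimes_LL^\sep,
\end{equation}
which define $\varrho_\fp\colon\Gal_L\to\Gamma(\bA_\fp)$. This representation is dual to the Tate module of $E$, which makes no difference to any of our statements.

Each $N$ has good reduction $N_x$ at almost all $x$. For $\fp\ne\fl_x$ its $\fp$-adic representation is then unramified at $x$, and the geometric Frobenius acts as $\tau^{\deg x}$ does on $N_x$, compatibly with endomorphisms. In particular its eigenvalues are units away from $\fl_x$ and $\infty$. If $N$ is pure, so are almost all $N_x$, and then the ratios of these eigenvalues are units above $\infty$ too.

\begin{Theorem}[Stalder \cite{St}]\label{T:Stalder}
For every $\fp$, the group $\Gamma\otimes\bK_\fp$ is the Zariski closure of the image of $\varrho_\fp$.
\end{Theorem}

Thus $\Gamma$ is smooth, and a suitable finite extension of $L$ replaces $\Gamma$ by its identity component.

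The module $E^{[e]}$ has the same exponential and the same torsion as $E$, and its motive is $\mot$ viewed over $L[t^{p^e}]$. So it is a uniformizable abelian $t^{p^e}$-module over $L$, mixed if $E$ is. Everything in this section applies to it. Its group $\Gamma^{[e]}$ lies in $\rR_e\Gamma$, and its residual representation at $\fp$ is $\varrho_\fp$ modulo $\fp^{p^e}$.

\subsection{Density modulo $\fp$}
Degree estimates for $\tau$-stable subsheaves of the following kind also underlie Pink's work on the isogeny conjecture \cite{Pi12}.

\begin{Proposition}\label{P:dense}
For every non-principal ultrafilter, the images of $\Gal_L$ in the groups $\Gamma(\Fpp)$ form a dense family.
\end{Proposition}

\begin{proof}
By Chevalley's theorem, every closed subgroup of $\Gamma_\kappa$ is the stabilizer of a line in $\rH(N)\otimes\kappa$ for some $N\in\cT$. So it suffices to show, for fixed $N$ and almost all $\fp$, that each Galois stable line $\ell\subseteq\rH(N)/\fp$ is stable under the reduction of $\Gamma$.

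Fix a basis $N\cong L[t]^m$, and let $\sigma$ be the $q$-Frobenius of $X$, acting trivially on coefficients. By \eqref{E:comparison}, $\ell$ gives a $\tau$-stable line in $N/\fp$, hence a line subbundle $\cL\subseteq\cO^m$ on $X\otimes\Fpp$. The inverse of the matrix of $\tau$, multiplied by a power of $t-\theta$, gives an injection $\cL\to(\sigma^*\cL)(\fD_0)$ for a divisor $\fD_0$ on $X$ independent of $\fp$. Hence $(q-1)\deg\cL\ge-\deg\fD_0$. The degree of $\cL$ on each component is at most $0$, so it is bounded. By Riemann--Roch there is a fixed divisor $\fD$ such that $\cL(\fD)$ has a section $v$ that is non-zero on every component.

The vectors $v\in H^0(X,\cO(\fD))^m\otimes_{\Fq}R$ with $v\wedge\tau v=0$, for variable $\bA$-algebras $R$, are the points of a scheme of finite type over $\bA$. It is flat at almost all $\fp$. There, $v$ lifts to a solution $\tilde v$ over a discrete valuation ring $R$ above $\fp$ in a finite extension $\bK'$ of $\bK$. Now $\tilde v$ spans a $\tau$-stable submodule of $N\otimes_{L[t]}(L(t)\otimes_\bK\bK')$ which is free of rank one. This is a $\bK'$-stable subobject of $N\otimes\bK'\in\cT$, so it corresponds to a $\Gamma$-stable line in $\rH(N)\otimes\bK'$. Let $w\in\rH(N)\otimes R$ be a primitive vector on that line. Under \eqref{E:comparison} we have $\tilde v\wedge w=0$, so the reduction of $w$ spans $\ell$. The model of $\Gamma$ is flat and therefore stabilizes $Rw$. Hence its reduction stabilizes $\ell$.
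\end{proof}

\subsection{The abelian quotient}
For $e\geq 0$ embed $\bK_e$ in $L$ by $t^{p^e}\mapsto\theta^{p^e}$, and put $J_e=\Res_{L/\bK_e}\mathbb G_m$. Then $J_e(\bA_{e,\fp})=\prod_{v\mid\fp}\cO_v^\times$ for almost all $\fp$.

\begin{Proposition}\label{P:abelian}
There are an $e$ and a homomorphism $\nu\colon J_e\to\rR_e\Gamma^\ab$ with the following properties for almost all $\fp$. The idele class character $\chi_\fp$ attached to $\Gal_L\to\Gamma^\ab(\bK_\fp)$ agrees with $\nu$ on $J_e(\bA_{e,\fp})$, and $\nu(J_e(\bA_{e,\fp}))$ has bounded index in the image of $\Gal_L$.
\end{Proposition}

\begin{proof}
Let $B$ be the finite commutative $\bK$-algebra spanned by $\Gamma^\ab$ in a faithful representation, and let $N\in\cT$ correspond to the representation $B$. Then $N\otimes_\bA\bK$ is an invertible $L\otimes_{\Fq}B$-module, its inverse being given by the inverse character. Extend it to a line bundle on $X_B$. Choose a rational generator $n$, with Cartier divisor $\fD$, and write $\tau n=bn$. Then
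\[ \dv b=\sigma^*\fD-\fD+\fD_\theta+\fD_S , \]
where $\fD_\theta$ is supported on $t=\theta$, and $\fD_S$ lies over a finite set $S$ of places of $L$. We may choose the extension so that $\fD$ lies over the generic point of $X$. Enlarge $S$ to contain the infinite places, and so that for $x\notin S$ the reduction is good and is generated by $n$. The geometric Frobenius at such $x$ acts by the norm $b(x)\in B^\times$ of the value of $b$ at $x$.

For an effective Cartier divisor $\fD'$ and a function $f$ invertible along it, let $f(\fD')\in B^\times$ be the norm of $f$ from $\cO_{\fD'}$ to $B$, and extend multiplicatively. Let $f\in L^\times$ be congruent to $1$ modulo a large fixed modulus $\mathfrak m$ with support $S$. Then $f(\fD_S)=1$. Also $f(\sigma^*\fD)=f(\fD)$, because the norm of $f$ along $\sigma$ is $f$. Weil reciprocity over the Artinian ring $B$ (see \cite{APR}) gives
\[ b(\dv f)=f(\dv b)=f(\fD_\theta). \]
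Write $\fD_\theta$ as a difference of effective divisors on which $t^{p^e}=\theta^{p^e}$, for some $e$. Their coordinate rings are algebras over $L\otimes_{\bK_e}B$. So $\nu(f)=f(\fD_\theta)^{-1}$ defines an algebraic homomorphism $J_e\to\Res_{B/\bK_e}\mathbb G_m$.

Suppose no place of $S$ lies over $\fp$, and let $\cU$ be the group of unit ideles congruent to $1$ modulo $\mathfrak m$. If $f$ as above is also a unit over $\fp$, the product formula gives $\prod_v\chi_{\fp,v}(f)=b(\dv f)^{-1}=\nu(f)$, where $v$ runs over $S$ and the places over $\fp$. By weak approximation, $\chi_\fp(u)=\nu(u_\fp)$ for all $u\in\cU$. By Zariski density, $\nu$ maps into $\rR_e\Gamma^\ab$.

Let $L_\infty$ be the completion of $L$ in $\mathbb C_\infty$. The periods are zeros of the \'etale map $\operatorname{Exp}_E$. So they lie in a finite separable extension of $L_\infty$, and so do all torsion points of $E$. Thus $\chi_\fp(L_\infty^\times)$ has bounded order. As $L^\times L_\infty^\times\cU$ has finite index in the ideles, the last assertion follows.
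\end{proof}

\begin{Lemma}\label{L:ramification}
For each $m\geq1$ there is an integer $u$ such that, for almost all $\fp$ and all $v\mid\fp$, the $u$-th upper ramification group at $v$ acts trivially on $E[\fp^m]$.
\end{Lemma}

\begin{proof}
We follow Fontaine's method. Let $\pi$ be a uniformizer of $L_v$, and $L'=L_v(E[\fp^m])$. By \cite[Proposition 1.5]{Fo} it suffices to show that $L'$ embeds in every algebraic extension $L''$ of $L_v$ admitting an $\cO_v$-algebra homomorphism $\eta\colon\cO_{L'}\to\cO_{L''}/\pi^u$.

For almost all $v$, the matrix of $\tau$ on $\mot$ has entries in $\cO_v[t]$, and its determinant is a unit times $(t-\theta)^d$. Reducing modulo $\fp^m$ identifies $E[\fp^m]$ with the solutions of a system $y^{(1)}=By$, where $y^{(1)}=(y_i^q)_i$ and $B$ is a square matrix over $\cO_v$. If $h$ generates $\fp$, the cokernel of $\tau$ is killed by $h(t)^m$ and $(t-\theta)^d$, hence by $h(\theta)^{m+d}$. So $\pi^aB^{-1}$ is integral for $a=(m+d)[L:K]$. All solutions are integral, and each non-zero solution has a coordinate dividing $\pi^a$.

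Put $u=2a+1$. If $y^{(1)}-By=\epsilon\equiv0\bmod\pi^u$, iterating $\delta\mapsto B^{-1}(\epsilon+\delta^{(1)})$ gives an exact solution $y+\delta$ with $\delta\equiv0\bmod\pi^{a+1}$. Thus $\eta$ induces an injection from the solutions in $L'$ to those in $L''$, and $L''$ contains all solutions.
\end{proof}

\subsection{The adjoint quotient}\label{SS:adjoint}
In this subsection $L$ is so large that $\Gamma$ is connected and, if $E$ is mixed, that the filtration with pure quotients is defined over $L$. We rule out unexpected relations by comparing Frobenius traces, as in \cite{PR,DF}.

Two embeddings $\iota_1,\iota_2$ of $\bK$ in a field are \emph{equivalent} if $\iota_1=\Fr^\epsilon\iota_2$ for some $\epsilon\in\mathbb Z$, where $\Fr$ is the $p$-th power map.

\begin{Lemma}\label{L:sparse}
Let $\iota_1,\iota_2$ be inequivalent embeddings of $\bK$ in a global field $Z$. The set $\cS(\iota_1,\iota_2)$ of primes $\fl$ such that some place of $Z$ lies over $\fl$ via both embeddings is sparse.
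\end{Lemma}

\begin{proof}
If $\deg\fl=d$, such a place gives two embeddings of $\FF_\fl$ in its residue field. After possibly exchanging them, the first is $\Fr^j$ composed with the second, where $1\le p^j\le q^{d/2}$. Then $\iota_1=\Fr^j\iota_2$ on $\Fq$, so $\iota_1(t)-\iota_2(t)^{p^j}$ is non-zero. This function has degree $O(p^j)$ and vanishes at our place, which has degree at least $d$. Now sum over $j$.
\end{proof}

Choose a finite normal extension $\bK'/\bK$ over which the projections $\pi_i\colon\Gamma\to H_i$ to the simple factors of $(\Gamma_{\overline\bK})^\ad$ are defined, with $H_i$ split. Regard the $H_i$ as groups over $\FF_p$. Every isogeny $\psi$ from $H_i$ to an adjoint group is, up to an isomorphism of the target, of the form $\Fr^a\psi_0$, where $\psi_0$ is the identity or the non-standard isogeny \cite[\S1]{Pi98}. We call $a$ the \emph{exponent} of $\psi$.

Let $\cC$ be the finite set of functions $\tr\circ\Ad\circ\psi_0\circ\pi_i$ on $\Gamma_{\bK'}$. They are non-constant, as roots have multiplicity one. Each $\gamma\in\cC$ is the character of an object of $\cT$ with an action of $\bK'$. So for almost all $x$, which we call \emph{good}, its value $\gamma(x)$ at the Frobenius lies in $\bK'$ and is independent of $\fp\neq\fl_x$.

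\begin{Lemma}\label{L:rigidity}
Let $\iota_1,\iota_2$ be embeddings of $\bK'$ in a field, and suppose that $\gamma_1,\gamma_2\in\cC$ satisfy $\iota_1\gamma_1(x)=\iota_2\gamma_2(x)$ for all good $x$. Then $Z=\iota_1(\bK')\iota_2(\bK')$ is a global field, and up to isomorphism there are finitely many possible triples $(Z,\iota_1,\iota_2)$. If $E$ is mixed, $\iota_1$ and $\iota_2$ are equivalent on $\bK$.
\end{Lemma}

\begin{proof}
The values $\gamma_1(x)$ cannot lie in the finite constant field of $\bK'$ for a set of $x$ of density one. Otherwise $\gamma_1$ would be constant, by Chebotarev's theorem and Theorem \ref{T:Stalder}. Fix $x$, depending only on $\gamma_1$, with $\gamma_1(x)$ transcendental over $\FF_p$. Then $Z$ is a residue field of the Artinian ring $\bK'\otimes_{\FF_p(z)}\bK'$, where $z$ maps to $\gamma_1(x)$ and $\gamma_2(x)$. This proves the first assertion.

Let $E$ be mixed, and let $\alpha$ be a root of some $H_i$. Some weight $\mu$ of a pure graded piece has $\langle\mu,\alpha^\vee\rangle\neq0$, and $\mu-\langle\mu,\alpha^\vee\rangle\alpha$ is a weight of the same piece. So a power of the value of $\alpha$ on the semisimple part of the Frobenius is a ratio of eigenvalues on a pure motive. Hence, for almost all $x$, the elements $\gamma_1(x)$ and $\gamma_2(x)$ have poles only above $\fl_x$. If $\gamma_1(x)$ is non-constant, any pole of $\iota_1\gamma_1(x)=\iota_2\gamma_2(x)$ in $Z$ lies over $\fl_x$ via both embeddings. Were these inequivalent on $\bK$, such $x$ would have density zero by Lemma \ref{L:sparse}, contradicting the first paragraph.
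\end{proof}

Let $\cS_0$ be the union of the sets $\cS(\iota_1,\iota_2)$ over those triples for which the embeddings are inequivalent on $\bK$. It is sparse, and it is empty if $E$ is mixed. Put
\[ \cN_\fp=\begin{cases}\bigcap_{\fq\ne\fp}\ker\varrho_\fq&\text{if $E$ is mixed,}\\ \Gal_L&\text{otherwise,}\end{cases}\qquad\qquad\Lambda_\fp=\varrho_\fp(\cN_\fp). \]
For almost all $\fp$, the group $\cN_\fp$ contains the inertia groups above $\fp$, by good reduction.

\begin{Proposition}\label{P:adjoint}
Along any non-principal ultrafilter on the primes outside $\cS_0$, the images of the $\Lambda_\fp$ in $(\Gamma_\kappa)^\ad$ form a large family.
\end{Proposition}

\begin{proof}
For each $\fp$ choose a place of $\bK'$ above it, with reduction map $r_\fp$ to $\overline\FF_p$ and Frobenius element $\varphi_\fp\in\operatorname{Aut}(\bK'/\bK)$. This element permutes the indices $i$ and the set $\cC$. For almost all $\fp$ we obtain homomorphisms $\varrho_{\fp,i}\colon\Gal_L\to H_i(\overline\FF_p)$.

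By Larsen--Pink \cite[Theorem 0.5]{LP}, $H_i$ has a representation with the following property. A finite subgroup having the same invariant subspaces as $H_i$ lies between $H_i^\Phi$ and its derived group, for some Frobenius map $\Phi$ (possibly twisted), and this derived group is simple. By Proposition \ref{P:dense} this applies to the image of $\varrho_{\fp,i}$ for almost all $\fp$. Call the simple group $\Sigma_{\fp,i}$. By density, its order tends to infinity, and for almost all $\fp$ its centralizer in $H_i(\overline\FF_p)$ is trivial.

\smallskip\noindent\emph{Step 1: relations.} Consider a sequence of identities
\begin{equation}\label{E:link}
\psi\circ\varrho_{\fp,i}=\varrho_{\fq,j},\qquad\psi\colon H_i\to H_j\text{ an isogeny of exponent }a,
\end{equation}
with $|\fp|,|\fq|\to\infty$. Assume that $E$ is mixed, or that $\fp=\fq\notin\cS_0$ throughout. We claim that along any non-principal ultrafilter on this sequence,
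\begin{equation}\label{E:linked}
\fp=\fq,\qquad p^a=p^\epsilon|\fp|^b,\qquad j=\varphi_\fp^b(i),
\end{equation}
for a fixed integer $\epsilon$ and varying integers $b$.

The maps $\Fr^ar_\fp$ and $r_\fq$ define embeddings $\iota_1,\iota_2$ of $\bK'$ in the ultrapower of $\overline\FF_p$. Taking adjoint traces in \eqref{E:link} gives the hypothesis of Lemma \ref{L:rigidity}, with $\gamma_1$ and $\gamma_2$ factoring through $\pi_i$ and $\pi_j$. The embeddings are equivalent on $\bK$. In the mixed case this is part of that lemma. In the other case, the finitely generated ring $\iota_1(\bA)\iota_2(\bA)$ has, along the ultrafilter, a maximal ideal over $\fp$ via both embeddings, so inequivalence would give $\fp\in\cS_0$. Thus $\Fr^ar_\fp=\Fr^\epsilon r_\fq$ on $\bA$, which gives the first two assertions. On $\Gamma(\Fpp)$ the function $\gamma_1^{|\fp|^b}$ agrees with $\gamma_1'=\varphi_\fp^b(\gamma_1)\in\cC$. By Proposition \ref{P:dense}, $(\gamma_1')^{p^\epsilon}=\gamma_2$ on all geometric points of $\Gamma$. So these two functions belong to the same simple factor, which is the third assertion.

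\smallskip\noindent\emph{Step 2: one factor.} Let $m_i$ be the length of the $\varphi_\fp$-orbit of $i$. We have $\Phi\circ\varrho_{\fp,i}=\varrho_{\fp,i}$, and $\#\Sigma_{\fp,i}\asymp p^{a\dim H_i}$, where $a$ is the exponent of $\Phi$. In \eqref{E:linked}, $b$ is then a multiple of $m_i$, and it is positive since $\#\Sigma_{\fp,i}\to\infty$. Hence $\#\Sigma_{\fp,i}\gg|\fp|^{m_i\dim H_i}$.

\smallskip\noindent\emph{Step 3: independence.} Let $I$ represent the $\varphi_\fp$-orbits, and fix $i\in I$. Call a closed normal subgroup of $\Gal_L$ \emph{visible} if its image under $\varrho_{\fp,i}$ is non-trivial, and so contains $\Sigma_{\fp,i}$. Taking commutators and using compactness, we see that any intersection of visible subgroups is visible.

Suppose that $\ker\varrho_{\fq,j}$ is not visible, with $|\fq|$ large. The proper quotients of the image of $\varrho_{\fq,j}$ are abelian, so $\varrho_{\fp,i}$ and $\varrho_{\fq,j}$ have the same kernel, and their images are isomorphic. An isomorphism between large finite simple groups of Lie type in characteristic $p$ is induced by an isogeny of the adjoint groups \cite[\S\S2.2, 2.5]{GLS}. As $\Sigma_{\fq,j}$ has trivial centralizer, this isogeny satisfies \eqref{E:link}. By Step 1, therefore, $\ker\varrho_{\fp,j}$ is visible for all $j\in I\setminus\{i\}$.

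If $E$ is mixed, $\ker\varrho_\fq$ is also visible for all $\fq\neq\fp$. Otherwise $\varrho_{\fp,i}$ factors through the image of $\varrho_\fq$ and kills its prosolvable normal subgroups. So it factors through the reduction modulo $\fq$, which forces $|\fq|\to\infty$, and then through $(\varrho_{\fq,j})_j$. Hence some $\ker\varrho_{\fq,j}$ is not visible, and Step 1 gives $\fq=\fp$.

It follows that the image of $\cN_\fp$ in $\prod_{i\in I}H_i$ contains $\prod_{i\in I}\Sigma_{\fp,i}$. Since $\sum_{i\in I}m_i\dim H_i=\dim(\Gamma_\kappa)^\ad$, Step 2 completes the proof.
\end{proof}

\section{Galois images and transcendence}\label{S:main}

\subsection{Galois images}

\begin{Theorem}\label{T:residual}
In the setting of \S\ref{SS:adjoint}, let $e\ge0$ be such that $\Gamma^{[e]}$ is connected. Then the image of $\Lambda_\fp$ in $\Gamma^{[e]}(\Fpp)$ has bounded index for $\fp\notin\cS_0$.
\end{Theorem}

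\begin{proof}
Fix an ultrafilter and put $G=\Gamma^{[e]}\otimes\kappa$. Reduction from $\fp^{p^e}$ to $\fp$ is a surjection $G\to\Gamma_\kappa$ with unipotent kernel. So the image of $\Lambda_\fp$ in $G^\ad$ is large, by Proposition \ref{P:adjoint}.

Now apply Propositions \ref{P:dense} and \ref{P:abelian} to $E^{[e]}$. The inertia groups above $\fp$ generate in $G^\ab(\Fpp)$ the image of the rational points of a connected group, under a homomorphism defined over $\kappa$. This image has bounded index in a dense family. So the homomorphism is surjective, and the image of $\Lambda_\fp$ in $G^\ab$ is large.

The Zariski closure of the ultraproduct of the images of the $\Lambda_\fp$ is normal in $G$, by Proposition \ref{P:dense}. The quotient is solvable and perfect, hence trivial. So Proposition \ref{P:large} applies.
\end{proof}

Let $G_e$ be the identity component of $\Gamma^{[e]}$. By Theorem \ref{T:Stalder}, for $e'\ge e$ we have $G_{e'}\subseteq\rR_{e'}G_e$, and the adjoint map $G_{e'}\otimes\bK_e\to G_e$ is surjective. So the $G_e$ give a tower. Let $\Delta=\bigcap G_e(k_e)$.

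\begin{Proposition}\label{P:stable}
For all large $e$ we have $\Delta=G_e(k_e)$. Moreover, if $\Gamma^{[e]}$ is connected and $\nu\colon J_{e'}\to\rR_{e'}G_e^\ab$ is given by Proposition \ref{P:abelian} for $E^{[e]}$, then the image of $\Delta$ in $G_e^\ab(k_e)$ is $\nu(J_{e'}(k_{e'}))$.
\end{Proposition}

\begin{proof}
We start with the second assertion, for arbitrary $e$. For $e''\ge e'$, the groups $G_{e''}$ and $\rR_{e''}J_{e'}$ have the same image in $\rR_{e''}G_e^\ab$. Indeed, for suitable $\fp$, both images give the identity component of the Zariski closure of the Galois image. So the two groups in question have the same closure at all large levels. By (C1) and (C2), each is an intersection of constructible subgroups. By (C3), each is then the intersection of its closures. Hence they are equal. As a finite extension of $L$ does not change the tower, condition (b) of Theorem \ref{T:tower} holds.

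For condition (a), fix any $\fp$. Choose $s\equiv1\bmod\fp$ in the image of $\varrho_\fp$, such that $s\in G_0$ and the eigenvalue $1$ of $\Ad(s)$ on $\Lie G_0$ has the least possible multiplicity. The spaces $\fg_e=\Lie G_e\otimes\bK_{e,\fp}$ form a decreasing sequence of closed subgroups of $\Mat_r(\bK_\fp)$. They are stable under the topologically nilpotent operator $z=\Ad(s)-1$. Let $\fg_e^+=\bigcap_nz^n\fg_e$. A high $p$-power of $s$ lies in a maximal torus of $G_e$. No non-zero weight of this torus on $\fg_e$ takes the value $1$ there, because these weights are among those of $G_0$. So $\fg_e^+$ has dimension $w(G_e)$ over $\bK_{e,\fp}$.

On the other hand, $\fg_0^+$ is a locally compact vector space over the local field $\FF_p(\!(z)\!)$, hence is finite-dimensional over it, and the $\fg_e^+$ are subspaces. They are therefore eventually equal, which is condition (a).
\end{proof}

\begin{Theorem}\label{T:uniform}
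Let $E$ be a uniformizable abelian $t$-module over $L$. There are $e\ge0$ and a sparse set $\cS$ such that the image of $\varrho_\fp$ has bounded index in $\Gamma^{[e]}(\bA_{e,\fp})$ for $\fp\notin\cS$. If $E$ is mixed, one can take $\cS$ finite, and the same holds for the image of $\bigcap_{\fq\ne\fp}\ker\varrho_\fq$.
\end{Theorem}

\begin{proof}
We may replace $L$ by a finite extension. By Propositions \ref{P:stable} and \ref{P:bounded}, choose $e$ such that $\Delta=G_e(k_e)$ and $[\Delta,\Delta]$ is closed at level $e$. Enlarge $L$ so that $E^{[e]}$ is as in \S\ref{SS:adjoint}, and take $e'$ and $\nu$ as in Proposition \ref{P:stable}. Then $\Gamma^{[e']}=\rR_{e'}G_e$. Its derived group is $\rR_{e'}[G_e,G_e]$, and so its abelianization is $\rR_{e'}G_e^\ab$.

Replace $E$ by $E^{[e']}$ and rename the variables. Now $G=\Gamma$ is connected, $\Gamma^{[j]}=\rR_jG$ for all $j$, and $[G,G](k)=[G(k),G(k)]$. Also $\nu\colon J_0\to G^\ab$ is defined over $\bK$ and surjective on $k$-points.

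We apply Theorem \ref{T:lifting} to the groups $\Lambda_\fp$ with $\fp\notin\cS_0$. Condition (a) is Theorem \ref{T:residual}. Given $m$, take $u$ from Lemma \ref{L:ramification}. The $u$-th ramification groups above $\fp$ map into $\Lambda_\fp\cap G(\fp^m)$. By local class field theory and Proposition \ref{P:abelian}, the image of this group in $G^\ab$ contains $\nu(J_0(\fp^u))$. So condition (b) follows from Lemma \ref{L:Hensel}. We obtain $\cS$ by adding finitely many primes to $\cS_0$.
\end{proof}

\subsection{Transcendence results}

\begin{Theorem}\label{T:degrees}
After adding finitely many primes to $\cS$, we have
\[ [L(E[\fp^{n+1}]):L]\asymp|\fp|^{d_n}\qquad\text{uniformly in $\fp\notin\cS$ and $n\ge0$.} \]
If $E$ is mixed, the estimate for $[L(E[\fa]):L]$ in Theorem \ref{C} holds.
\end{Theorem}

\begin{proof}
Take $e$ from Theorem \ref{T:uniform} and put $Q=p^e$. We may assume that $G=\Gamma^{[e]}$ is connected. Up to a bounded factor, $[L(E[\fp^{n+1}]):L]$ is the order of the image of $G(\bA_{e,\fp})$ in $\GL_r(\bA/\fp^{n+1})$. Write $n+1=mQ+j$ with $0\le j<Q$.

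The ring $\bA/\fp^Q$ is the fibre at $\fp$ of $\bA\otimes_{\bA_e}\bA\cong\bA[T]/(T^Q)$, and reduction modulo $\fp^j$ is reduction modulo $T^j$. On $G(\Fpp)\subseteq\GL_r(\bA/\fp^Q)$, and on its Lie algebra, this reduction is therefore induced by a homomorphism $\psi_j$ defined on $G\otimes\bK$. If $m=0$, the order in question is $\asymp|\fp|^{\dim\psi_j(G)}$. If $m\ge1$, discard the finitely many primes at which $G$ is not smooth with connected fibre, or at which one of the maps $d\psi_j$ drops rank. The congruence quotients of $G(\bA_{e,\fp})$ are then copies of $\Lie G(\Fpp)$, so the order is
\[ \#G(\Fpp)\cdot|\fp|^{(m-1)\dim G+\operatorname{rank}d\psi_j}. \]
There are only $Q$ values of $j$. So there are integers $d_n'$ with $[L(E[\fp^{n+1}]):L]\asymp|\fp|^{d_n'}$, uniformly in $\fp\notin\cS$ and $n$.

It remains to show that $d'_n=d_n$ for each fixed $n$. The prolongation $\rho_nE$ is a uniformizable abelian $t$-module with motive $\rho_n\mot$ \cite{Ma18}. Its $\fp$-adic representation is the block matrix formed from the hyperderivatives $\partial_t^{(i)}\varrho_\fp$ with $i\le n$ \cite[Lemma 5.3]{MN}. An element of $\bA_\fp$ lies in $\fp^{n+1}$ if and only if its hyperderivatives of order at most $n$ lie in $\fp$. Hence
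\[ L((\rho_nE)[\fp])=L(E[\fp^{n+1}]). \]
Apply Theorem \ref{T:residual}, with $e=0$, to $\rho_nE$ over a finite extension of $L$. It shows that this field has degree $\asymp|\fp|^{d_n}$ outside a sparse set, where the constants and the set may depend on $n$. Infinitely many primes avoid both sparse sets, so $d_n'=d_n$.

The upper bound for $[L(E[\fa]):L]$ follows by multiplication. If $E$ is mixed, Theorem \ref{T:uniform} shows that $\Gal(L(E[\fa])/L)$ contains a product of subgroups of bounded index in the groups $\Gal(L(E[\fp_i^{n_i+1}])/L)$. This gives the lower bound.
\end{proof}

\begin{Corollary}\label{C:converse}
For a uniformizable abelian $t$-module $E$ over $L$, the following are equivalent.
\begin{enumerate}[(a)]
\item The image of $\varrho_\fp$ is open in $\Gamma_\mot(\bK_\fp)$ for some $\fp$.
\item $\Gamma_{\rho_n\mot}=\mathrm P_n(\Gamma_\mot)$ for all $n$.
\item $d_n=(n+1)d_0$ for all $n$.
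\item The image of $\varrho_\fp$ has bounded index in $\Gamma_\mot(\bA_\fp)$ for almost all $\fp\notin\cS$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are Theorem \ref{T:MN}. By smoothness, $\#\Gamma_\mot(\bA/\fp^{n+1})\ll|\fp|^{(n+1)d_0}$ uniformly in $n$, for almost all $\fp$. So (c) and Theorem \ref{T:degrees} bound the index modulo every power of $\fp$, which gives (d). Finally (d) implies (a), because a closed subgroup of finite index is open.
\end{proof}

\section{Examples}\label{S:examples}

\begin{Example}
\emph{Carlitz tensor powers.} Let $E=C^{\otimes m}$ over $K$, where $m=p^am'$ and $p\nmid m'$. The Galois group of the $\fa$-torsion field is the group of $m$-th powers in $(\bA/\fa)^\times$. Hence
\[ [K(E[\fp^{n+1}]):K]=\frac{|\fp|-1}{\gcd(m',|\fp|-1)}\,|\fp|^{\lfloor n/p^a\rfloor}, \]
and Theorem \ref{A} gives $d_n=\lfloor n/p^a\rfloor+1$, in agreement with \cite{Ma18,Ma22}. In Theorem \ref{C} one needs $e\ge a$, so $e$ cannot be bounded in terms of the rank. If $m'>1$, the greatest common divisor equals $m'$ for infinitely many $\fp$. So the factor $c^{-s}$ in that theorem cannot be replaced by a constant.
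\end{Example}

\begin{Example}\label{E:sparse}
\emph{An infinite exceptional set.} Put $u=t^2+t$, and let $\tau$ act on a basis $\boldsymbol m$ of $\mot=K[t]^2$ by $(t-\theta)^5\Theta$, where
\[ \Theta=\begin{pmatrix}1&u/\theta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\u/\theta&1\end{pmatrix}. \]
We have $(t-\theta)^5\boldsymbol m=\Theta^{-1}\tau\boldsymbol m$, and $\Theta^{-1}$ has degree $4$ in $t$. So $\mot$ is finitely generated over $K\{\tau\}$. By \cite{An}, it is the motive of an abelian $t$-module $E$ over a finite extension $L$ of $K$. The product of Frobenius twists $\cdots\Theta^{(2)}\Theta^{(1)}\Theta$ converges in the Tate algebra, so $E$ is uniformizable.

At a place above $\theta=1$, the Frobenius is conjugate to a scalar multiple of a power of $\Theta|_{\theta=1}$. That matrix has trace $2+u^2$ and determinant $1$. So the function $\tr^2/\det$ is non-constant on the identity component of $\Gamma_\mot$, and there each of its fibres has $O(|\fp|^{d_0-1})$ points over $\Fpp$.

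Since $\Theta$ depends only on $u$, the values of $\tr^2/\det$ on the Galois image modulo $\fp$ lie in the image of $\Fq[u]$ in $\Fpp$. If $\fp$ is inert over $\Fq[u]$, this subfield has $|\fp|^{1/2}$ elements, and so
\[ [L(E[\fp]):L]\ll|\fp|^{d_0-1/2}. \]
Thus $\cS$ must contain almost all inert primes. For even $d$, the number of these of degree $d$ is asymptotic to $q^{d/2}/d$.
\end{Example}

\end{document}
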